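\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\Cbs}{{\rm C}_{\rm bs}}
\newcommand{\Lbs}{{\rm Lip}_{\rm bs}}
\newcommand{\lipa}{{\rm lip}_a}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Continuity of the spectrum of the $p$-Laplacian]{Continuity of the variational spectrum of the $p$-Laplacian in $\CD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Krasnoselskii spectrum of the $p$-Cheeger energy of a $\CD(K,\infty)$ space depends continuously on the space and on $p\in[1,\infty)$, below a threshold determined by the behaviour at infinity. Measures may be infinite and geodesics may branch. If $K\geq0$ and the limit has finite mass, the whole spectrum converges with no compactness assumption; this fails for every $K<0$. The main step is the Mosco convergence of the $p$-Cheeger energies under the $\CD(K,\infty)$ condition alone. We also show that, when the energy has compact sublevels, the min-max values are eigenvalues for every $p\in[1,\infty)$.
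\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed Riemannian manifold, the eigenvalues of the $p$-Laplacian are the critical values of $\Ch_p(u)=\int|\nabla u|^p$ on the unit sphere of $L^p$. A sequence of them is given by
\begin{equation}\label{eq:intro}
\lambda_{k,p}=\inf_{\gamma(V)\geq k}\ \sup_{u\in V}\Ch_p(u),
\end{equation}
where $V$ ranges over the compact symmetric subsets of the sphere and $\gamma$ is the Krasnoselskii genus. The formula makes sense on any metric measure space, with $\Ch_p$ the Cheeger energy (the total variation if $p=1$). We ask whether these numbers are continuous along converging spaces with Ricci curvature bounded from below.

For $p=2$ and limits of manifolds, the question goes back to Fukaya \cite{Fu} and Cheeger and Colding \cite{CC}. In the class $\CD(K,\infty)$ of Lott, Villani and Sturm \cite{LV,Sturm}, Gigli, Mondino and Savar\'e \cite{GMS} proved the Mosco convergence of $\Ch_2$, and deduced spectral convergence in the subclass $\RCD(K,\infty)$, where $\Ch_2$ is quadratic. Ambrosio, Honda and Portegies \cite{AHP} then proved the continuity of all $\lambda_{k,2}$ along $\CD(K,\infty)$ probability spaces $(X_i,d,\m_i)$ that satisfy a uniform inequality
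\begin{equation}\label{eq:AHP}
\int d^2(\cdot,\bar x)u^2d\m_i\leq A\int u^2d\m_i+B\,\Ch_2(u).
\end{equation}
They asked about other exponents, about $\sigma$-finite measures, and whether $\lambda_{k,p}$ is an eigenvalue when $p\neq2$.

The stability results that we know for $p\neq2$ concern the first nontrivial eigenvalue and require more structure. Ambrosio and Honda \cite{AH} treat $\RCD(K,\infty)$ spaces with a common isoperimetric profile, by means of the linear heat flow. Nobili, Renzi and Vitillaro \cite{NRV} prove Mosco convergence for essentially non-branching $\CD(K,N)$ spaces of finite mass (and, under further assumptions, in infinite dimension), and deduce the continuity of that eigenvalue when the diameters are bounded. As for the last question, Shimoyama \cite{Sh} answered it for $p\geq2$ and compact Sobolev embedding.

We obtain the following results.
\begin{itemize}
\item Theorem~\ref{tmain}: along any converging sequence of $\CD(K,\infty)$ spaces, of finite or infinite mass, and for $p_i\to p$ in $[1,\infty)$, the values \eqref{eq:intro} converge as long as the limit value does not exceed an explicit threshold $\Lambda$. This threshold is infinite under \eqref{eq:AHP} or a diameter bound. If $K\geq0$ and the limit has finite mass, all the values converge, even if the spectrum is not discrete. We also give a necessary and sufficient condition for convergence to hold for all topological indices.
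\item Theorem~\ref{tmosco}: the energies $\Ch_{p_i}$ Mosco converge to $\Ch_p$ along every such sequence. The proof also shows that weak gradients on $\CD(K,\infty)$ spaces do not depend on $p$ (Corollary~\ref{cindep}). This was known for $\RCD(K,\infty)$ spaces \cite{GH} and under an interpolation property \cite{GN}.
\item Theorem~\ref{texist}: if $\Ch_p$ has compact sublevels, every finite $\lambda_{k,p}$ is an eigenvalue, for all $p\in[1,\infty)$.
\end{itemize}
Examples in Section~\ref{sinf} show that unconditional convergence fails if $K<0$, if the limit has infinite mass, or if $p=\infty$.

The main difficulty is that $\Ch_p$ is dual to transport with cost $d^q$, $q=p/(p-1)$, while the curvature condition concerns only $d^2$. As in \cite{GN,NRV}, we replace short pieces of a test plan by interpolations with bounded density, in the sense of Rajala \cite{Ra}. The new point is to do so separately for each level of the function. Then only the mean of the \emph{inverse} length of the geodesics matters, and the quadratic cost controls this mean by Jensen's inequality. This gives an asymptotically sharp $L^1$ estimate (Proposition~\ref{pkey}), which can be localized to compact sets and therefore serves for all $p$.

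Three questions are left open: whether our condition is necessary for the genus alone, whether eigenfunctions exist below the threshold when the sublevels are not compact, and whether the results extend to convergence in concentration, studied for $p=2$ in \cite{GV}.

\section{Notation and preliminary results}

In a \emph{metric measure space} $(X,d,\m)$, the metric is complete and separable, and $\m\neq0$ is a Borel measure with full support, finite on bounded sets. We write $E^r=\{d(\cdot,E)\leq r\}$ and $t^\pm=\max\{\pm t,0\}$. The spaces $\Cbs$ and $\Lbs$ consist of the bounded continuous, respectively Lipschitz, functions with bounded support. The slope of $f$ is $|\nabla f|$, and $\lipa f(x)=\lim_{r\downarrow0}{\rm Lip}(f|_{B_r(x)})$ is an upper semicontinuous majorant of it. The exponent dual to $p$ is $q$.

\smallskip\noindent
{\bf Cheeger energies.} For $1\leq p<\infty$ and $f\in L^p(\m)$ let
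\[
\Ch_p(f)=\inf\Big\{\liminf_n\int|\nabla f_n|^pd\m:\ f_n\in\Lbs(X),\ f_n\to f\text{ in }L^p(\m)\Big\}.
\]
Then $\Ch_p^{1/p}$ is a lower semicontinuous seminorm with values in $[0,\infty]$. Multiplication by a Lipschitz cut-off equal to $1$ on $A^{\epsilon/2}$ gives the following locality property.
\begin{itemize}
\item[(L)] If $f$ vanishes outside $A$ and $\epsilon>0$, the $f_n$ may be taken to vanish outside $A^\epsilon$. Hence $\Ch_p(f+g)\leq\Ch_p(f)+\Ch_p(g)$ if the supports of $f$ and $g$ are at positive distance.
\end{itemize}

A \emph{test plan} is a finite measure $\pi$ on $C([0,1];X)$, concentrated on absolutely continuous curves contained in a fixed bounded set, with $(e_t)_\#\pi\leq\m$ for all $t$. Here $e_t(\omega)=\omega_t$. The usual test plans reduce to these by exhaustion and multiplication by constants. For $p>1$, a nonnegative $G\in L^p(\m)$ is a \emph{$p$-weak upper gradient} of $f$ if
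\[
\int|f(\omega_1)-f(\omega_0)|\,d\pi\leq\int\!\!\int_0^1G(\omega_t)|\dot\omega_t|\,dt\,d\pi
\]
for all test plans with $\iint|\dot\omega_t|^qdt\,d\pi<\infty$. We use three known facts, valid in every metric measure space.
\begin{itemize}
\item[(S1)] For $p>1$, $\Ch_p(f)<\infty$ if and only if $f$ has a $p$-weak upper gradient. There is then an a.e.\ minimal one, $|Df|_p$. It satisfies $\Ch_p(f)=\int|Df|_p^pd\m$, and there are $f_n\in\Lbs(X)$ with $f_n\to f$ and $|\nabla f_n|\to|Df|_p$ in $L^p(\m)$ \cite{AGS}.
\item[(S2)] Let $f\in L^1(\m)$. If $\int(f(\omega_1)-f(\omega_0))\,d\pi\leq Mv$ for all $v>0$ and all test plans concentrated on $v$-Lipschitz curves, then $\Ch_1(f)\leq M$ (\cite{AD}, \cite[Thm.~4.5.3]{DiM}; see also \cite[Sec.~2]{NRV}).
\item[(S3)] If $X$ is a subspace of a metric space $Z$, $p\geq1$ and $f\in L^p(\m)$, there are $\phi_n\in\Lbs(Z)$ with $\phi_n\to f$ in $L^p(\m)$ and $\int(\lipa\phi_n)^pd\m\to\Ch_p(f)$. See \cite{AGS,DiM} for $Z=X$, and \cite{DGP} for extensions to $Z$ that preserve $\lipa$ on $X$.
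\end{itemize}

\smallskip\noindent
{\bf $\CD(K,\infty)$ spaces.} For measures of equal finite mass, $W_2^2$ is the least value of $\int d^2d\beta$ over their couplings $\beta$, and minimizers are called optimal plans. Every $W_2$-geodesic has the form $(e_t)_\#\pi$, with $\pi$ concentrated on constant speed geodesics and $(e_0,e_1)_\#\pi$ optimal \cite{Li}. Set $\Ent(\rho\m)=\int\rho\log\rho\,d\m$, and $\Ent(\mu)=\infty$ if $\mu\not\ll\m$. We use the $\CD(K,\infty)$ condition in the following form: any two probability measures $\mu_0,\mu_1$ with bounded support and finite entropy are joined by a $W_2$-geodesic with
\begin{equation}\label{eq:CD}
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
It implies an $L^1$ variant of the HWI inequality of Otto and Villani \cite{OV}.

\begin{lemma}\label{lhwi}
In a $\CD(K,\infty)$ space, let $\rho\in\Lbs(X)$ be a probability density and let $\nu$ be a probability measure of finite entropy. If $d(x,y)\leq D$ whenever $\rho(x)>0$ and $y\in{\rm supp}\,\nu$, then
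\[
\Ent(\rho\m)\leq\Ent(\nu)+D\int|\nabla\rho|\,d\m+\tfrac12K^-D^2.
\]
\end{lemma}
\begin{proof}
Let $\mu_t=\rho_t\m=(e_t)_\#\pi$ join $\rho\m$ to $\nu$ as in \eqref{eq:CD}. All $\mu_t$ are concentrated on one bounded set $B$. Fix $\epsilon>0$ and integrate over $B$ the inequality $\rho_t\log\rho_t\geq\rho_t\log\xi+\rho_t-\xi$, with $\xi=\rho+\epsilon t$. Using $\log x\leq x-1$, we get
\[
\frac{\Ent(\mu_0)-\Ent(\mu_t)}t\leq\epsilon\m(B)+\int\frac{(\rho(\omega_0)-\rho(\omega_t))^+}{t(\rho(\omega_t)+\epsilon t)}\,d\pi.
\]
With $c=D\,{\rm Lip}(\rho)$, the integrand is at most $c(1+c/\epsilon)/\rho(\omega_0)$, which is $\pi$-integrable. Its upper limit as $t\downarrow0$ is at most $D|\nabla\rho|(\omega_0)/\rho(\omega_0)$. By \eqref{eq:CD}, the left side is at least $\Ent(\mu_0)-\Ent(\nu)-K^-D^2/2$. Apply Fatou's lemma and let $\epsilon\downarrow0$.
\end{proof}

\section{The variational spectrum}

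The genus $\gamma(V)$ of a closed symmetric subset $V\not\ni0$ of a Banach space is the least $n$ for which there is an odd continuous map $V\to\R^n\setminus\{0\}$, with $\gamma(\emptyset)=0$. It is subadditive. If $V$ is compact, $\gamma(V)$ is finite and equals the genus of the closure of some symmetric open neighbourhood of $V$ \cite[Ch.~II, Prop.~5.4]{St}.

By an \emph{index} we mean an integer valued function on the nonempty compact sets $V$ of this kind, such that $\ind\mathbb S^{k-1}=k$, and $\ind V\leq\ind V'$ whenever there is an odd continuous map $V\to V'$. The genus is the largest index. The smallest is
\[
\gamma_*(V)=\max\{k:\text{ there is an odd continuous map }\mathbb S^{k-1}\to V\},
\]
which underlies the min-max scheme of Dr\'abek and Robinson \cite{DR}. Given an index, let $\mathcal F_k$ be the family of compact symmetric subsets of the unit sphere of $L^p(\m)$ with index at least $k$, and put
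\[
\lambda_{k,p}(X)=\inf_{V\in\mathcal F_k}\sup_V\Ch_p,\qquad\inf\emptyset=\infty.
\]

All our odd maps come from the following symmetric Schauder projection. For min-max values under $\Gamma$-convergence in a fixed space, compare \cite{CDP,DM}. Let $V\not\ni0$ be a compact symmetric subset of a Banach space, and let $\theta_1,\dots,\theta_N\geq0$ be continuous on $V$, with positive sum. Then the functions
\begin{equation}\label{eq:a}
a_j(v)=\frac{\theta_j(v)-\theta_j(-v)}{\sum_l(\theta_l(v)+\theta_l(-v))}
\end{equation}
are odd and continuous, and $\sum_j|a_j|\leq1$.

\begin{lemma}\label{lodd}
{\rm(1)} If the open $\epsilon$-balls centred at $v_1,\dots,v_N$ cover $V$, the $\theta_j$ can be chosen so that $\|v-\sum_ja_j(v)v_j\|\leq\epsilon$ on $V$.

{\rm(2)} Let $w_j\in L^p(\m)$ satisfy $\Ch_p(w_j)\leq\lambda$, and suppose that $F(v)=\sum_ja_j(v)w_j$ has norm at least $c>0$ on $V$. Then $V'=\{F(v)/\|F(v)\|:v\in V\}$ belongs to $\mathcal F_{\ind V}$, and $\Ch_p\leq\lambda/c^p$ on $V'$.
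\end{lemma}
\begin{proof}
For (1), take $\theta_j(v)=(\epsilon-\|v-v_j\|)^+$. Then $\sum a_j(v)v_j$ is a convex combination of points $\pm v_j$ within $\epsilon$ of $v$. For (2), $F/\|F\|$ is odd and continuous, and $\Ch_p^{1/p}$ is a seminorm.
\end{proof}

\section{Setup and main results}

Let $(X_i,d,\m_i)$ and $(X,d,\m)$ be $\CD(K,\infty)$ spaces, isometrically embedded in a complete separable space $(Z,d)$, with $\m_i\to\m$ in duality with $\Cbs(Z)$. This is the pointed measured Gromov convergence of \cite{GMS}, and it includes the setting of \cite{AHP}. Fix $\bar x\in X$ and let $B_R$ be the open ball of $Z$ with centre $\bar x$ and radius $R$. Let $p_i\to p$ in $[1,\infty)$.

We denote by $\|\cdot\|_i$, $S_i$, $\Ch^i$ the norm, unit sphere and Cheeger energy of $L^{p_i}(\m_i)$, and set $\lambda_k^i=\lambda_{k,p_i}(X_i)$. The symbols $\|\cdot\|$, $S$, $\Ch$, $\lambda_k$ refer to $X$ and $p$. Put
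\[
\Sigma_i(R)=\inf\{\Ch^i(u):\ u\in S_i,\ u=0\text{ on }B_R\},
\]
define $\Sigma(R)$ in the same way on $X$, and let
\[
\Sigma=\lim_{R\to\infty}\Sigma(R),\qquad\Lambda=\lim_{R\to\infty}\liminf_{i\to\infty}\Sigma_i(R).
\]
In the linear theory, $\Sigma$ is Persson's expression for the bottom of the essential spectrum \cite{Pe}.

\begin{theorem}[Convergence of the spectrum]\label{tmain}
For every index and every $k\geq1$,
\begin{equation}\label{eq:main}
\min\{\lambda_k,\Lambda\}\leq\liminf_{i\to\infty}\lambda_k^i\leq\limsup_{i\to\infty}\lambda_k^i\leq\lambda_k.
\end{equation}
Moreover:
\begin{enumerate}
\item $\lambda_k^i\to\lambda_k$ for all $k$ and all indices if and only if $\Lambda\geq\Sigma$.
\item If $K\geq0$ and $\m(X)<\infty$, then $\Lambda\geq\Sigma$ always holds.
\end{enumerate}
\end{theorem}

If the diameters are uniformly bounded, then $\Lambda=\infty$. If $p_i=2$ and \eqref{eq:AHP} holds, then $R^2\leq A+B\,\Ch^i(u)$ for all $u\in S_i$ vanishing on $B_R$, so again $\Lambda=\infty$. Thus Theorem~\ref{tmain} contains the convergence theorem of \cite{AHP}.

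We say that $f_i\in L^{p_i}(\m_i)$ converge to $f\in L^p(\m)$ \emph{weakly} if $\sup_i\|f_i\|_i<\infty$ and $f_i\m_i\to f\m$ in duality with $\Cbs(Z)$. They converge \emph{strongly} if $\|f_i-\phi\|_i\to\|f-\phi\|$ for all $\phi\in\Cbs(Z)$. A fixed $\phi\in\Cbs(Z)$ converges strongly to itself, and so does $1_Q$ if $Q$ is bounded and $\m(\partial Q)=0$. By the triangle inequality,
\begin{equation}\label{eq:closed}
\begin{gathered}
\text{if $f_i^n\to f^n$ strongly for each $n$, $\|f^n-f\|\to0$ and}\\
\lim_n\limsup_i\|f_i-f_i^n\|_i=0,\ \text{then $f_i\to f$ strongly.}
\end{gathered}
\end{equation}
As $\Cbs(Z)$ is dense in $L^p(\m)$, strong convergence is preserved by linear combinations and implies weak convergence. In particular, if $v_j^i\to v_j$ strongly for $j\leq N$, then by equicontinuity
\begin{equation}\label{eq:unif}
\Big\|\sum_ja_jv_j^i\Big\|_i\to\Big\|\sum_ja_jv_j\Big\|\quad\text{uniformly on }\Big\{\sum_j|a_j|\leq1\Big\}.
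\end{equation}

\begin{theorem}[Compactness]\label{tcomp}
Fix $R,M>0$. Let $\mathcal K_i$ be the set of $u\in L^{p_i}(\m_i)$ that vanish outside $B_R$ and satisfy $\|u\|_i\leq M$ and $\Ch^i(u)^{1/p_i}\leq M$. Then every sequence $u_i\in\mathcal K_i$ has a strongly convergent subsequence. Moreover, for each $\epsilon>0$ there is $N$ such that, for large $i$, every $\epsilon$-separated subset of $\mathcal K_i$ has at most $N$ elements.
\end{theorem}

\begin{theorem}[Mosco convergence]\label{tmosco}
\leavevmode
\begin{itemize}
\item[(a)] Every $f\in L^p(\m)$ is a strong limit of $f_i$ with $\limsup_i\Ch^i(f_i)\leq\Ch(f)$.
\item[(b)] If $f_i\to f$ weakly, then $\Ch(f)\leq\liminf_i\Ch^i(f_i)$.
\end{itemize}
\end{theorem}

\section{Estimates for difference quotients}

In this section $(X,d,\m)$ is a fixed $\CD(K,\infty)$ space.

\subsection{Interpolation with bounded density}
The next lemma is essentially due to Rajala \cite{Ra}. His main statement involves the diameter of the supports instead of the length of the transport, so we include a proof.

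\begin{lemma}\label{lraj}
Let $\mu_0,\mu_1\leq\m$ have bounded support and the same positive mass. Suppose that all their optimal plans are concentrated on $\{d\leq D\}$. Then they are joined by a $W_2$-geodesic with $\mu_t\leq e^{K^-D^2/6}\m$ for all $t$.
\end{lemma}
\begin{proof}
A measure $\mu$ is a $W_2$-midpoint of $\mu_0,\mu_1$ exactly when it is the $z$-marginal of a measure $\tau$ on triples with $d(x,z)=d(z,y)=d(x,y)/2$, whose $(x,y)$-marginal is an optimal plan. Gluing any optimal plans for $(\mu_0,\mu)$ and $(\mu,\mu_1)$ gives such a $\tau$, so these plans are concentrated on $\{d\leq D/2\}$. It therefore suffices to find a midpoint $\mu\leq T\m$, with $T=e^{K^-D^2/8}$. Indeed, we can then repeat the construction on both halves, with $D/2$ and $T\m$ in place of $D$ and $\m$. Since $\frac18\sum_{n\geq0}4^{-n}=\frac16$, this gives the bound at dyadic times, and by completion at all times.

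All midpoints are concentrated on one bounded set $B$. Let $\mathcal I\subset L^1(B,\m)$ be the nonempty convex set of densities of absolutely continuous midpoints, and let $c=\inf_{\mathcal I}\int(\rho-T)^+d\m$. If $c=0$, a minimizing sequence is equi-integrable, and any weak limit point is the required midpoint.

Suppose that $c>0$. This is the distance from $\mathcal I$ to the convex set $\{\xi\leq T\}$. By the Hahn--Banach theorem there is $h:B\to[0,1]$ with
\begin{equation}\label{eq:HB}
\int_Bh(\rho-T)\,d\m\geq c\qquad\forall\rho\in\mathcal I.
\end{equation}
Choose $\rho_n\in\mathcal I$ with $\int(\rho_n-T)^+d\m\leq c+n^{-2}$. Then
\[
\int_B\big((1-h)(\rho_n-T)^++h(\rho_n-T)^-\big)d\m\leq n^{-2}.
\]
For $n\geq2$ and $E_n=\{h\geq1-1/n\}$, it follows that
\[
M_n:=\int_{E_n}\rho_n\,d\m\geq T\m(E_n)+c-1/n.
\]
Restrict a measure $\tau$ associated with $\rho_n$ to $\{z\in E_n\}$, and apply \eqref{eq:CD} to its $x$- and $y$-marginals, which are at most $\m$. We obtain a midpoint $\sigma_n\m$ of these marginals with $\int\sigma_n\log\sigma_n\,d\m\leq M_n\log T$. Since $\rho_n1_{B\setminus E_n}+\sigma_n\in\mathcal I$, \eqref{eq:HB} gives
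\[
\int h\sigma_n\,d\m\geq\int_{E_n}h\rho_n\,d\m-n^{-2}\geq(1-1/n)M_n-n^{-2}.
\]
The $\sigma_n$ are equi-integrable. A weak limit point $\sigma$ is concentrated on $E=\{h=1\}$, has mass $M\geq T\m(E)+c$, and satisfies $\int\sigma\log\sigma\,d\m\leq M\log T$. Jensen's inequality then gives $M\leq T\m(E)$, a contradiction.
\end{proof}

\subsection{The basic inequality}
An \emph{$r$-pairing} is a finite measure $\alpha$ on $X\times X$ with bounded support, concentrated on $\{d\leq r\}$, whose two marginals are at most $\m$. It \emph{starts in $E$} if its first marginal is concentrated on $E$. For $L>1$ and $r>0$ we write
\[
[f](x,y)=f(y)-f(x),\qquad\kappa(L,r)=\frac{e^{K^-L^2r^2/6}}{1-L^{-2}}.
\]
Note that $\kappa(L,r)\to1$ if first $r\to0$ and then $L\to\infty$.

\begin{proposition}\label{pkey}
Let $f$ be Lipschitz, $g=|\nabla f|$, and let $\alpha$ be an $r$-pairing starting in a bounded set $E$. For all $L>1$ and $s>0$,
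\begin{align}
\int[f]^+d\alpha&\leq\kappa(L,r)\,r\int_{E^{Lr}}g\,d\m,\label{eq:key1}\\
\int([f]-sr)^+d\alpha&\leq\kappa(L,r)\,r\int_{E^{Lr}}(2g-s)^+d\m.\label{eq:key2}
\end{align}
\end{proposition}
\begin{proof}
Fix $0\leq b<s$. For $a\in\R$, let $\alpha_a$ be the restriction of $\alpha$ to $\{f(x)\leq a,\ f(y)\geq a+sr\}$, let $M_a$ be its mass, and let $H_a=E^{Lr}\cap\{a<f<a+sr\}$. We claim that
\begin{equation}\label{eq:level}
(s-b)M_a\leq\kappa(L,r)\int_{H_a}(g-b)^+d\m.
\end{equation}
We may assume $M_a>0$. Let $\beta$ minimize the truncated cost $c=\min\{d^2,L^2r^2\}$ among the couplings of the marginals of $\alpha_a$. Let $\beta'$ be its restriction to $\{d\leq Lr\}$, of mass $M'$. Comparison with $\alpha_a$ gives $\int d^2d\beta'+L^2r^2(M_a-M')\leq r^2M_a$. Hence
\[
M'\geq(1-L^{-2})M_a,\qquad\int d^2d\beta'\leq r^2M'.
\]
If $\beta''$ is any optimal plan between the marginals of $\beta'$, comparison of $\beta$ with $\beta-\beta'+\beta''$ gives
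\[
\int c\,d\beta''\geq\int c\,d\beta'=\int d^2d\beta'\geq\int d^2d\beta''.
\]
So $\beta''$ is concentrated on $\{d\leq Lr\}$, and Lemma~\ref{lraj} applies. We obtain a measure $\pi$ of mass $M'$ on geodesics $\omega$ of length $\ell(\omega)\leq Lr$, joining the marginals of $\beta'$, with
\[
\int\ell^2d\pi\leq r^2M',\qquad(e_t)_\#\pi\leq e^{K^-L^2r^2/6}\m.
\]
Almost every $\omega$ stays in $E^{Lr}$ and goes from $\{f\leq a\}$ to $\{f\geq a+sr\}$. Therefore $\ell(\omega)>0$ and
\[
\frac{sr}{\ell(\omega)}\leq\int_0^1(g1_{H_a})(\omega_t)\,dt\leq b+\int_0^1\big((g-b)^+1_{H_a}\big)(\omega_t)\,dt.
\]
By Jensen's inequality, $\int r/\ell\,d\pi\geq M'$. Integration with respect to $\pi$ proves \eqref{eq:level}.

Now integrate \eqref{eq:level} over $a\in\R$. The result is
\[
(s-b)\int([f]-sr)^+d\alpha\leq\kappa(L,r)\,sr\int_{E^{Lr}}(g-b)^+d\m.
\]
Taking $b=0$ and letting $s\downarrow0$ gives \eqref{eq:key1}. Taking $b=s/2$ gives \eqref{eq:key2}.
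\end{proof}

\begin{corollary}\label{cLp}
Let $f$ and $g\geq0$ be Borel functions such that $(f,g)$ and $(-f,g)$ satisfy the conclusions of Proposition~\ref{pkey}. For every $r$-pairing $\alpha$, with $\kappa=\kappa(2,r)$,
\begin{align}
\|[f]\|_{L^p(\alpha)}&\leq4\kappa r\|g\|_{L^p(\m)}&&(1\leq p<\infty),\label{eq:Lp}\\
\|[f]\|_{L^1(\alpha)}&\leq24\kappa\|d\|_{L^q(\alpha)}\|g\|_{L^p(\m)}&&(1<p<\infty).\label{eq:Lq}
\end{align}
\end{corollary}
\begin{proof}
For $p=1$, \eqref{eq:Lp} follows from \eqref{eq:key1}. For $p>1$, integrate \eqref{eq:key2} against $p(p-1)s^{p-2}ds$ to get $\int([f]^+/r)^pd\alpha\leq\kappa\int(2g)^pd\m$, and add the same bound for $-f$.

For \eqref{eq:Lq}, let $r_j=2^{-j}r$, $j\geq0$, and $t>0$. Apply \eqref{eq:key2}, with $s_j=tr_j^{q-1}$, to the restriction of $\alpha$ to $\{r_j/2<d\leq r_j\}$. The sum of those $r_j$ for which $s_j<2g$ is at most $2(2g/t)^{p-1}$. Summing over $j$, we get
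\[
\int[f]^+d\alpha\leq tA^q+2\kappa t^{1-p}B^p,\qquad A=\|2d\|_{L^q(\alpha)},\quad B=\|2g\|_{L^p(\m)}.
\]
The choice $t=BA^{1-q}$, or a limit in $t$ if $AB=0$, gives the bound $3\kappa AB$. Add the same bound for $-f$.
\end{proof}

\subsection{A criterion for weak upper gradients}
The following converse does not use curvature. Its first hypothesis, which is close to the characterization of Sobolev functions in \cite{NRV}, gives absolute continuity along curves. The second gives the sharp bound on the derivative.

\begin{proposition}\label{pcrit}
Let $1<p<\infty$ and $f,G\in L^p(\m)$, $G\geq0$. Assume that:
\begin{itemize}
\item[(A)] for each $r$ there is $C_r$ such that $\|[f]\|_{L^1(\alpha)}\leq C_r\|d\|_{L^q(\alpha)}$ for all $r$-pairings $\alpha$;
\item[(B)] if $r_n\to0$ and $\alpha_n$ are $r_n$-pairings starting in a compact set $E$, then
\[
\limsup_n\frac1{r_n}\Big|\int[f]\,d\alpha_n\Big|\leq\int_EG\,d\m.
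\]
\end{itemize}
Then $G$ is a $p$-weak upper gradient of $f$.
\end{proposition}
\begin{proof}
Let $\pi$ be a test plan with $|\dot\omega_t|\in L^q(P)$, where $P=\pi\otimes dt$ on $C([0,1];X)\times(0,1)$. Extend the curves by $\omega_t=\omega_1$ for $t>1$. For a sequence $h_n\downarrow0$ put
\[
F_n(\omega,t)=\frac{f(\omega_{t+h_n})-f(\omega_t)}{h_n},\qquad V_n(\omega,t)=\frac{d(\omega_{t+h_n},\omega_t)}{h_n}.
\]

\emph{Step 1: differentiation along curves.} We have $V_n\to|\dot\omega_t|$ a.e.\ and $\|V_n\|_{L^q(P)}\leq\||\dot\omega_t|\|_{L^q(P)}$, so the convergence holds in $L^q(P)$. Given a Borel set $H$, apply (A) to the image under $(e_t,e_{t+h_n})$ of the restriction of $\pi$ to the $t$-section of $H$. Integration in $t$ gives
\[
\int_H|F_n|\,dP\leq C\|V_n1_H\|_{L^q(P)}.
\]
So the $F_n$ are equi-integrable, and a subsequence converges weakly in $L^1(P)$ to some $F$. By (A), $t\mapsto f\circ e_t$ is continuous in $L^1(\pi)$. Passing to the limit in $\int_s^tF_n(\omega,\tau)\,d\tau$, we find for all $0\leq s<t\leq1$
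\[
f(\omega_t)-f(\omega_s)=\int_s^tF(\omega,\tau)\,d\tau\qquad\text{for $\pi$-a.e. }\omega.
\]
By Lebesgue's differentiation theorem, $F_n\to F$ $P$-a.e. It remains to prove that $|F|\leq G(\omega_t)|\dot\omega_t|$ $P$-a.e. Since we may replace $f$ by $-f$, it suffices to bound $F$ from above.

\emph{Step 2: choice of a time.} For $w\in L^1(\pi)$, let $T_tw$ be the density of $(e_t)_\#(w\pi)$. Each $T_t:L^1(\pi)\to L^1(\m)$ is a contraction. The map $t\mapsto T_tw$ is weakly measurable, hence strongly measurable because $L^1(\m)$ is separable. By continuity of translations, $\int_0^1\|T_{t+h_n}w-T_tw\|_{L^1(\m)}dt\to0$. Using a countable dense set of $w$, we pass to a subsequence such that, for a.e.\ $t$,
\[
T_{t+h_n}w\to T_tw\quad\text{in $L^1(\m)$ for every }w\in L^1(\pi).
\]
Fix such a $t$ at which also $F_n\to F$ and $V_n\to|\dot\omega_t|$ $\pi$-a.e.

\emph{Step 3: the pointwise bound.} Suppose that $F(\omega,t)>G(\omega_t)|\dot\omega_t|$ on a set of positive $\pi$-measure. Then there are rationals $b,v>0$ such that
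\[
\Gamma=\{\omega:\ |\dot\omega_t|<v,\ G(\omega_t)<b,\ F(\omega,t)>bv\}
\]
has positive measure. Let $\sigma=T_t1_\Gamma$, and choose a compact set $E\subset\{\sigma>0,\ G<b\}$ with $\m(E)>0$. The function $w=1_\Gamma\cdot(1_E/\sigma)\circ e_t$ satisfies $T_tw=1_E$, so $\sigma_n:=T_{t+h_n}w\to1_E$ in $L^1(\m)$. Put
\[
\Gamma_n=\{V_n(\cdot,t)<v,\ F_n(\cdot,t)>bv\},\qquad
\alpha_n=(e_t,e_{t+h_n})_\#\Big(\frac{w1_{\Gamma_n}}{\max\{1,\sigma_n\circ e_{t+h_n}\}}\,\pi\Big).
\]
Then $\alpha_n$ is an $r_n$-pairing starting in $E$, with $r_n=vh_n$, and $[f]>br_n$ $\alpha_n$-a.e. Its mass tends to $\m(E)$, because $\int\min\{\sigma_n,1\}\,d\m\to\m(E)$ and $1_{\Gamma_n}\to1$ a.e.\ on $\Gamma$. Now (B) gives $b\,\m(E)\leq\int_EG\,d\m$, which contradicts $G<b$ on $E$.
\end{proof}

\begin{corollary}\label{cindep}
Let $X$ be a $\CD(K,\infty)$ space, $p,\tilde p\in(1,\infty)$ and $f\in L^p(\m)\cap L^{\tilde p}(\m)$. If $\Ch_p(f)<\infty$ and $|Df|_p\in L^{\tilde p}(\m)$, then $\Ch_{\tilde p}(f)<\infty$ and $|Df|_{\tilde p}=|Df|_p$ a.e.
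\end{corollary}
\begin{proof}
By the approximation in (S1), the pairs $(\pm f,|Df|_p)$ satisfy \eqref{eq:key1} and \eqref{eq:key2}. So (B) holds with $G=|Df|_p$, and (A) holds for the exponent $\tilde p$ by \eqref{eq:Lq}. Hence $|Df|_{\tilde p}\leq|Df|_p$. Now exchange the exponents.
\end{proof}

\section{Compactness and Mosco convergence}

\begin{proof}[Proof of Theorem~\ref{tcomp}]
Let $B=B_{R+1}$. For large $i$, $\m_i(B)$ lies between two positive constants. By (L), each element of $\mathcal K_i$ is a limit of Lipschitz functions $u$ vanishing outside $B$, with $\|u\|_i$ and $\||\nabla u|\|_i$ at most $M+1$. Fix such a $u$. Below, $C$ denotes constants independent of $u$, $r$ and large $i$.

The function $\rho=|u|^{p_i}$ satisfies $\int(\rho+|\nabla\rho|)\,d\m_i\leq C$ by H\"older's inequality. Lemma~\ref{lhwi}, applied to the normalizations of $\rho$ and of $\m_i|_B$, gives $\int\rho\log\rho\,d\m_i\leq C$. Since $\rho\log\rho\geq-1/e$, we get
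\[
\int_A\rho\,d\m_i\leq T\m_i(A)+C/\log T\qquad\text{for all Borel sets $A$ and all }T>1.
\]
Thus for each $r\in(0,1]$ there is $\delta>0$ such that $\m_i(A)<\delta$ implies $\|u1_A\|_i\leq r$.

By tightness, there are finitely many disjoint open sets $Q_j\subset Z$ of diameter at most $r$, with $\m(Q_j)>0$, $\m(\partial Q_j)=0$ and $\m(\overline B\setminus\bigcup Q_j)<\delta$. The last inequality also holds for $\m_i$ when $i$ is large. Let $P_i^ru$ be the $\m_i$-average of $u$ on each $Q_j$, and zero elsewhere. Apply Jensen's inequality and \eqref{eq:Lp} to the $r$-pairing $\sum_j\m_i(Q_j)^{-1}\m_i|_{Q_j}\otimes\m_i|_{Q_j}$. For $i$ large, depending on $r$, we obtain
\[
\|u-P_i^ru\|_i\leq Cr.
\]
By approximation this holds for all $u\in\mathcal K_i$. The $P_i^r$ are contractions whose rank is bounded independently of $i$. Choosing $Cr<\epsilon/4$ and comparing volumes in their ranges gives the bound on $\epsilon$-separated sets.

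Given $u_i\in\mathcal K_i$, the averages are bounded for each $r$. Along a diagonal subsequence, $P_i^{1/n}u_i$ therefore converges strongly to some $u^n$ for every $n$. As $\|u^n-u^l\|\leq C/n+C/l$, the $u^n$ converge in $L^p(\m)$, and \eqref{eq:closed} concludes the proof.
\end{proof}

\begin{lemma}\label{ltransfer}
Let $\alpha$ be an $r$-pairing on $X$ starting in $E$, and let $r'>r$. For large $i$ there are $r'$-pairings $\alpha_i$ on $X_i$, starting in $E^{r'}\subset Z$ and supported in a common bounded set, that converge weakly to $\alpha$.
\end{lemma}
\begin{proof}
Choose $B=B_R$ with $\m(\partial B)=0$ and $\alpha$ concentrated on $B\times B$. The normalized restrictions $\bar\m_i$ of $\m_i$ to $B$ converge weakly to the normalized restriction $\bar\m$ of $\m$, hence also in $W_2$. Disintegrating optimal plans, we get probability kernels $k_i$ with
\[
\int k_i(x,\cdot)\,d\bar\m(x)=\bar\m_i,\qquad\iint d(x,x')\,k_i(x,dx')\,d\bar\m(x)\to0.
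\]
The measures $\frac{\m_i(B)}{\m(B)}\int k_i(x,\cdot)\otimes k_i(y,\cdot)\,d\alpha(x,y)$ have marginals at most $\m_i|_B$ and converge weakly to $\alpha$. Restrict them to $\{d(x,y)<r',\ d(x,E)<r'\}$. This set is open and has full $\alpha$-measure, so the mass removed tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmosco}]
Part (a) is standard, see \cite{AH,NRV}. For $\phi\in\Lbs(Z)$, the function $\lipa\phi$ is bounded and upper semicontinuous, with bounded support. Hence
\begin{equation}\label{eq:limsup}
\limsup_i\Ch^i(\phi)\leq\int(\lipa\phi)^pd\m.
\end{equation}
Take $\phi_n$ from (S3) and set $f_i=\phi_{n(i)}$, with $n(i)\to\infty$ slowly enough. Then (a) follows from \eqref{eq:limsup} and \eqref{eq:closed}.

For (b), we pass to a subsequence and assume that $\Ch^i(f_i)\to M^p<\infty$. By the definition of $\Ch^i$, we may replace the $f_i$ by functions in $\Lbs(X_i)$, with the same weak limit, whose slopes $g_i$ satisfy $\|g_i\|_i\to M$. By Theorem~\ref{tcomp}, $\chi f_i\to\chi f$ strongly for every $\chi\in\Lbs(Z)$. So for each bounded set $B$ there are $\phi\in\Cbs(Z)$ making
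\[
\int_B|f-\phi|\,d\m+\limsup_i\int_B|f_i-\phi|\,d\m_i
\]
arbitrarily small. Let $\alpha,\alpha_i$ be as in Lemma~\ref{ltransfer}, with $E$ bounded. The bounds on their marginals then show that $\int[f_i]^\pm d\alpha_i\to\int[f]^\pm d\alpha$. From \eqref{eq:key1} we deduce
\begin{equation}\label{eq:limit}
\Big|\int[f]\,d\alpha\Big|\leq\kappa(L,r')\,r'\limsup_i\int_{E^{(L+1)r'}}g_i\,d\m_i\qquad\forall L>1,\ r'>r.
\end{equation}

Suppose first that $p=1$. By H\"older's inequality, the upper limit in \eqref{eq:limit} is at most $M$. Hence $|\int[f]\,d\alpha|\leq\kappa(L,r)rM$ for every $r$-pairing. If a test plan $\pi$ is concentrated on $v$-Lipschitz curves, each $(e_{j/n},e_{(j+1)/n})_\#\pi$ is a $v/n$-pairing. Summing over $j$ gives
\[
\int(f(\omega_1)-f(\omega_0))\,d\pi\leq\kappa(L,v/n)\,vM.
\]
Let $n\to\infty$ and then $L\to\infty$. By (S2), $\Ch(f)\leq M$.

Suppose now that $p>1$. For $\phi\in\Cbs(Z)$ we have $\limsup_i|\int\phi g_i\,d\m_i|\leq M\|\phi\|_{L^q(\m)}$. Since $L^q(\m)$ is separable, along a subsequence $g_i\m_i\to G\m$ in duality with $\Cbs(Z)$, where $G\geq0$ and $\|G\|\leq M$. We check the hypotheses of Proposition~\ref{pcrit}.

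Condition (A) follows by passing to the limit in \eqref{eq:Lq}, written for $f_i$, $\alpha_i$ and $p_i$. The set $E^{(L+1)r'}$ is closed and bounded, so the upper limit in \eqref{eq:limit} is at most the integral of $G$ over it. If $E$ is compact, this integral tends to $\int_EG\,d\m$ as $r'\to0$. Take $r=r_n$ and $r'=(1+1/n)r_n$, and let $n\to\infty$ and then $L\to\infty$. This gives (B). By (S1), $\Ch(f)\leq\|G\|^p\leq M^p$.
\end{proof}

\section{Upper semicontinuity of the spectrum}

The last inequality in \eqref{eq:main} follows from the next lemma.

\begin{lemma}\label{lupper}
If $\lambda>\lambda_k$, there is $R$ with the following property. For all large $i$ there is a compact symmetric set $V_i\subset S_i$, of index at least $k$, whose elements vanish outside $B_R$ and satisfy $\Ch^i\leq\lambda$.
\end{lemma}
\begin{proof}
Choose $V\in\mathcal F_k$, $\lambda'$ and $\epsilon\in(0,1/3)$ with $\sup_V\Ch<\lambda'<(1-3\epsilon)^p\lambda$. Take $v_1,\dots,v_N\in V$ and $a_j$ as in Lemma~\ref{lodd}(1). By (S3) and \eqref{eq:limsup}, there are $\phi_j\in\Lbs(Z)$ with $\|\phi_j-v_j\|\leq\epsilon$ and $\Ch^i(\phi_j)\leq\lambda'$ for large $i$. By \eqref{eq:unif}, $\|\sum_ja_j(v)\phi_j\|_i\geq1-3\epsilon$ for all $v\in V$ when $i$ is large. Apply Lemma~\ref{lodd}(2) in $L^{p_i}(\m_i)$ with $w_j=\phi_j$.
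\end{proof}

\section{Lower semicontinuity of the spectrum}

Below the level $\Lambda$, functions can be moved into a fixed ball at a small cost in energy. The argument is an $L^p$ form of IMS localization.

\begin{lemma}\label{lcut}
Let $0\leq\lambda<\lambda'<\Lambda$. There is $R$ such that, for large $i$, the set $\{u\in S_i:\Ch^i(u)\leq\lambda\}$ admits an odd continuous map into
\[
\mathcal K_i'=\{u\in S_i:\ \Ch^i(u)\leq\lambda',\ u=0\text{ outside }B_R\}.
\]
\end{lemma}
\begin{proof}
Choose $R_0$ and $\delta>0$ such that $\Sigma_i(R_0)\geq\lambda'$ and $(\lambda^{1/p_i}+8\delta)^{p_i}<\lambda'$ for large $i$. Let $R=R_0+1/\delta$. Let $\eta:Z\to[0,1]$ be $\delta$-Lipschitz, equal to $1$ on $B_{R_0}$ and to $0$ outside $B_R$. The functions
\[
(\chi,\tilde\chi)=\frac{(\eta,1-\eta)}{(\eta^{p_i}+(1-\eta)^{p_i})^{1/p_i}}
\]
are $4\delta$-Lipschitz, and $\chi^{p_i}+\tilde\chi^{p_i}=1$. The Leibniz rule and Minkowski's inequality give
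\[
\big(\Ch^i(\chi u)+\Ch^i(\tilde\chi u)\big)^{1/p_i}\leq\Ch^i(u)^{1/p_i}+8\delta\|u\|_i,
\]
first for the slope integrals of Lipschitz functions and then by relaxation. Also, $\Ch^i(\tilde\chi u)\geq\lambda'\|\tilde\chi u\|_i^{p_i}$. So if $u\in S_i$ and $\Ch^i(u)\leq\lambda$, then
\[
\Ch^i(\chi u)<\lambda'-\lambda'\|\tilde\chi u\|_i^{p_i}=\lambda'\|\chi u\|_i^{p_i}.
\]
In particular $\chi u\neq0$, and $u\mapsto\chi u/\|\chi u\|_i$ is the required map.
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:main}]
Let $\liminf_i\lambda_k^i<\lambda<\lambda'<\Lambda$. It suffices to show that $\lambda_k\leq\lambda'$. By Lemma~\ref{lcut}, along a subsequence there are compact symmetric sets $V_i\subset\mathcal K_i'$ of index at least $k$.

Fix $\epsilon\in(0,1/2)$. By Theorem~\ref{tcomp}, $V_i$ is covered by the open $\epsilon$-balls centred at points $v_1^i,\dots,v_N^i\in V_i$, with $N$ independent of $i$. Along a further subsequence, $v_j^i\to v_j$ strongly for each $j$. Theorem~\ref{tmosco} gives $\Ch(v_j)\leq\lambda'$. Let $a_j^i:V_i\to\R$ be given by Lemma~\ref{lodd}(1). For one sufficiently large $i$, \eqref{eq:unif} gives
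\[
\Big\|\sum_ja_j^i(v)v_j\Big\|\geq1-2\epsilon\qquad\forall v\in V_i.
\]
By Lemma~\ref{lodd}(2), $\lambda_k\leq\lambda'/(1-2\epsilon)^p$. Let $\epsilon\downarrow0$.
\end{proof}

\section{The spectrum at infinity}\label{sinf}

\subsection{The criterion for convergence}

\begin{lemma}\label{lpersson}
For every index, $\sup_k\lambda_k=\Sigma$.
\end{lemma}
\begin{proof}
Let $\lambda>\Sigma$. By (L), outside any ball there is a function in $S$ with bounded support and energy less than $\lambda$. Choose $k$ of these with supports at positive mutual distances. The unit sphere of their span has index $k$, and $\Ch\leq\lambda$ on it. Thus $\lambda_k\leq\Sigma$.

Let $0\leq\lambda<\lambda'<\Sigma$, and apply Lemma~\ref{lcut} and Theorem~\ref{tcomp} to the constant sequence. They give an odd continuous map from $S\cap\{\Ch\leq\lambda\}$ into a compact symmetric subset of $S$. That subset has finite genus $N$, so $\lambda_{N+1}\geq\lambda$.
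\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}(1)]
If $\Lambda\geq\Sigma$, convergence follows from \eqref{eq:main} and Lemma~\ref{lpersson}. Suppose that $\Lambda<\Sigma$, and use the index $\gamma_*$. Let $k$ be the least integer with $\lambda_k>\Lambda$, and let $\Lambda<\lambda<\lambda_k$. If $k=1$, then $\liminf_i\lambda_1^i\leq\Lambda$, because $\lambda_1^i\leq\Sigma_i(R)$ for every $R$.

If $k>1$, take $R$ and $V_i$ from Lemma~\ref{lupper}, applied with $k-1$. There are odd continuous maps $\psi_i:\mathbb S^{k-2}\to V_i$. For infinitely many $i$ there is $w_i\in S_i$ vanishing on $B_{R+1}$, with $\Ch^i(w_i)\leq\lambda$. The map
\[
\mathbb S^{k-1}\ni(x,t)\mapsto|x|\psi_i(x/|x|)+tw_i
\]
extends continuously to $x=0$, is odd and does not vanish. By (L), its normalization has energy at most $\lambda$. Hence $\liminf_i\lambda_k^i\leq\lambda<\lambda_k$.
\end{proof}

\subsection{Nonnegative curvature}
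Assume that $K\geq0$ and $\m(X)<\infty$. Write $\varrho=d(\cdot,\bar x)$ and $A_s=\{|\varrho-s|\leq2\}$, and set
\[
a=\limsup_{s\to\infty}\frac{-\log\m(A_s)}s\in[0,\infty].
\]
The next proposition proves Theorem~\ref{tmain}(2). Its upper bound on $\Sigma$ is the argument of Brooks \cite{Br}. The lower bound reflects the principle that concentration implies isoperimetry in nonnegative curvature, for which see E.~Milman \cite{Mi}. Here a single annulus of small mass suffices, and this information passes from $\m$ to $\m_i$.

\begin{proposition}\label{pbrooks}
Under these assumptions, $\Lambda\geq(a/p)^p=\Sigma$.
\end{proposition}
\begin{proof}
Let $0<b<a$. Choose $s>0$ with $\m(A_s)<e^{-bs}\m(B_1)$. As $A_s$ is closed and bounded and $B_1$ is open, the same inequality holds for $\m_i$ when $i$ is large. Fix such an $i$, and let $H\geq1$ and $R\geq R_0:=s(2H+2)$. We claim that
\begin{equation}\label{eq:annulus}
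b\int\rho\,d\m_i\leq\int|\nabla\rho|\,d\m_i
\end{equation}
for every Lipschitz $\rho\geq0$ on $X_i$ that vanishes outside $\{R\leq\varrho\leq R+2H\}$.

We may assume $\int\rho\,d\m_i=1$. Join $\mu_0=\m_i|_{B_1}/\m_i(B_1)$ to $\mu_1=\rho\m_i$ as in \eqref{eq:CD}. The underlying geodesics have lengths between $R-1$ and $D=R+2H+1$. At time $t=s/D$ they have travelled a distance between $s-1$ and $s$, so $\mu_t$ is concentrated on $A_s$. Jensen's inequality, \eqref{eq:CD} and Lemma~\ref{lhwi} give in turn
\[
bs\leq\Ent(\mu_t)-\Ent(\mu_0)\leq t\big(\Ent(\mu_1)-\Ent(\mu_0)\big)\leq s\int|\nabla\rho|\,d\m_i.
\]
This proves \eqref{eq:annulus}.

The functions $\psi_n=(1-|\varrho/H-n|)^+$, $n\geq0$, have sum $1$, and $\sum_n|\nabla\psi_n|\leq3/H$. Let $u\in\Lbs(X_i)$ vanish on $B_{R_0+2H}$. Apply \eqref{eq:annulus} to each $\psi_n|u|^{p_i}$, sum, and use H\"older's inequality. We obtain
\[
(b-3/H)\|u\|_i\leq p_i\||\nabla u|\|_i.
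\]
For $H>3/b$, (L) then gives $\Sigma_i(R_0+2H+1)\geq((b-3/H)/p_i)^{p_i}$. Letting $i\to\infty$, $H\to\infty$ and $b\uparrow a$, we get $\Lambda\geq(a/p)^p$. For the constant sequence this reads $\Sigma\geq(a/p)^p$.

Conversely, let $b>a$, so that $\int e^{b\varrho}d\m=\infty$. For fixed $R$, the bounded Lipschitz functions $u_n=\min\{1,(\varrho-R)^+\}\,e^{b\min\{\varrho,n\}/p}$ vanish on $B_R$ and satisfy $\|u_n\|\to\infty$. Moreover,
\[
\Ch(u_n)^{1/p}\leq\frac bp\|u_n\|+e^{b(R+1)/p}\m(X)^{1/p}.
\]
Hence $\Sigma(R)\leq(b/p)^p$ for every $R$.
\end{proof}

\subsection{Examples}
An interval with measure $e^{-U}dx$ is $\CD(K,\infty)$ when $U-Kx^2/2$ is convex. In the first two examples the space is $\R$ and $p_i=p$.

\smallskip\noindent
{\bf Negative curvature.} Let $U_i(0)=0$, and let $U_i'(x)$ equal $x$, $2i-x$, $0$, $x-3i$ on $(-\infty,i]$, $[i,2i]$, $[2i,3i]$, $[3i,\infty)$ respectively. These $\CD(-1,\infty)$ measures converge in total variation to $e^{-x^2/2}dx$. Functions supported in $[2i,3i]$ show that $\lambda_k^i\to0$ for every $k$. On the other hand, $\sup_k\lambda_k=\infty$ by Lemma~\ref{lpersson} and Proposition~\ref{pbrooks}. Rescaling the distance gives an example for every $K<0$.

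\smallskip\noindent
{\bf Infinite mass.} Let $U_i=\max\{x,-i\}$. These spaces are $\CD(0,\infty)$ and have $\lambda_k^i=0$ for all $k$. For the limit measure $e^{-x}dx$, the identity $\int|u|^pe^{-x}dx=\int(|u|^p)'e^{-x}dx$ gives $\lambda_1\geq p^{-p}$.

\smallskip\noindent
{\bf The exponent $p=\infty$.} The $\CD(0,\infty)$ measures $e^{-i(x-1)^+}dx$ on $[0,2]$ converge to Lebesgue measure on $[0,1]$. The min-max values of ${\rm Lip}(u)/\sup|u|$ depend only on the interval. For $k\geq2$ they are positive and inversely proportional to its length, so they do not converge to those of the limit.

\section{Existence of eigenfunctions}

Let $(X,d,\m)$ be any metric measure space and let $1\leq p<\infty$. For $u\in S$ put
\[
J(u)=\Big\{\xi\in L^q(\m):\ \|\xi\|_{L^q(\m)}\leq1,\ \int\xi u\,d\m=1\Big\}.
\]
This set is nonempty, convex and weakly$^*$ compact. We call $u$ an \emph{eigenfunction} with eigenvalue $\lambda$ if $\lambda\xi\in\partial(\frac1p\Ch_p)(u)$ for some $\xi\in J(u)$. For $p>1$ this is the equation $-\Delta_pu\ni\lambda|u|^{p-2}u$, with $-\Delta_p=\partial(\frac1p\Ch_p)$.

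The next theorem is proved with flows in \cite{AHP} for $p=2$ and in \cite{Sh} for $p\geq2$. We use a single finite-dimensional map instead, followed by the classical genus count \cite{St}. By Theorem~\ref{tcomp} and a cut-off, its hypothesis holds on every $\CD(K,\infty)$ space with $\Sigma=\infty$.

\begin{theorem}\label{texist}
Assume that the sets $\mathcal E^t=S\cap\{\Ch_p\leq t\}$ are compact, and take the genus as index. If $\lambda_k=\dots=\lambda_{k+\ell-1}=\lambda<\infty$ with $\ell\geq1$, there is a compact symmetric set of genus at least $\ell$ consisting of eigenfunctions with eigenvalue $\lambda$.
\end{theorem}
\begin{proof}
Define the weakly$^*$ closed convex set
\[
C=\Big\{\xi\in L^q(\m):\ \lambda^{1/p}\int\xi w\,d\m\leq\Ch_p(w)^{1/p}\ \ \forall w\in L^p(\m)\Big\},
\]
and let $K_\lambda=\{u\in\mathcal E^\lambda:J(u)\cap C\neq\emptyset\}$. If $u\in K_\lambda$ and $\xi\in J(u)\cap C$, the choice $w=u$ gives $\Ch_p(u)=\lambda$. Convexity of $t\mapsto t^p$ then gives $\lambda\xi\in\partial(\frac1p\Ch_p)(u)$. So $K_\lambda$ consists of eigenfunctions.

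For $w$ with $\Ch_p(w)<\lambda$, let
\[
O_w=\Big\{v\in S:\ \int\xi w\,d\m>1\ \ \forall\xi\in J(v)\Big\}.
\]
This set is disjoint from $K_\lambda$. It is open in $S$, because weak$^*$ limit points of $\xi_n\in J(v_n)$ belong to $J(v)$ when $v_n\to v$. The sets $O_w$ cover $\mathcal E^\lambda\setminus K_\lambda$. Indeed, if $J(u)\cap C=\emptyset$, then $\lambda>0$, and weak$^*$ separation gives $w\in L^p(\m)$ with
\[
\sup_{\xi\in C}\int\xi w\,d\m<1<\min_{\xi\in J(u)}\int\xi w\,d\m.
\]
Since $C$ is the polar of $\{\Ch_p\leq\lambda\}$, the bipolar theorem gives $\Ch_p(w)<\lambda$. In particular, $K_\lambda$ is compact.

Let $U\supset K_\lambda$ be open and symmetric, with $\gamma(\overline U)=\gamma(K_\lambda)$. By compactness, finitely many sets $O_{w_j}$ cover $\mathcal E^\lambda\setminus U$, and they also cover $V=\mathcal E^{\lambda+\delta}\setminus U$ for some $\delta>0$. If $V\neq\emptyset$, use $\theta_j={\rm dist}(\cdot,S\setminus O_{w_j})$ in \eqref{eq:a}. For $v\in V$ and $\xi\in J(v)$ we have $-\xi\in J(-v)$, and therefore
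\[
\Big\|\sum_ja_j(v)w_j\Big\|\geq\sum_ja_j(v)\int\xi w_j\,d\m>1.
\]
Since $\max_j\Ch_p(w_j)<\lambda_k$, Lemma~\ref{lodd}(2) forces $\gamma(V)\leq k-1$. This also holds if $V=\emptyset$. By subadditivity,
\[
k+\ell-1\leq\gamma(\mathcal E^{\lambda+\delta})\leq\gamma(V)+\gamma(\overline U)\leq k-1+\gamma(K_\lambda).\qedhere
\]
\end{proof}

\end{document}
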